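\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathsf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}
\title[Restricted digits in different bases]{Restricted digits in different bases: the sharp threshold for almost every dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A63, 11K55, 28A80}
\keywords{digit expansion, Graham's problem, intersections of Cantor sets}

\begin{abstract}
A heuristic of Pomerance predicts how many integers have restricted digits in several bases at once. The upper bound is known up to a factor $N^\epsilon$. We prove the predicted count, as an asymptotic formula with a power saving, when the bases are read at $n,\lfloor\theta_1n\rfloor,\dots,\lfloor\theta_dn\rfloor$ for almost every $\theta$. This holds for any number of independent bases and in the entire supercritical range, which includes the digit sets of Graham's problem. The predicted lower bound up to $N$ also holds for many rational $\theta$ with denominator $(\log N)^{O(1)}$. The main step is to show that the projection of a supercritical product of missing-digit measures along almost every line has a H\"older continuous density. The undilated problem, $\theta=(1,\dots,1)$, is not settled here.
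\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

It is hard to produce integers whose digits are restricted in several bases simultaneously. The best known instance is the following.

\begin{ques}[Graham]\label{graham}
Is $\binom{2n}{n}$ coprime to $105$ for infinitely many $n$?
\end{ques}

By Kummer's theorem, this asks for integers whose base $p$ digits are all less than $p/2$, for $p=3,5,7$. Burrell and Yu \cite{BY} raised a similar question with only two bases.

\begin{ques}[Burrell--Yu]\label{by}
Are there infinitely many integers with only the digits $0,1$ in bases $3$ and $4$? Is their counting exponent $\log2/\log3-1/2$?
\end{ques}

Both questions belong to the following setting, which is fixed throughout. Let $d\geq1$ and let $g_0,\dots,g_d\geq2$ be pairwise multiplicatively independent integers. For each $i$, let $D_i\subset\{0,\dots,g_i-1\}$ contain $0$ and at least one other digit. Let $A_i$ be the set of non-negative integers whose base $g_i$ digits lie in $D_i$, and put
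\[
s_i=\frac{\log\#D_i}{\log g_i},\qquad h=s_0+\dots+s_d-d\leq1.
\]
If the bases behave independently, then $A_0\cap\dots\cap A_d$ should be finite when $h<0$, and should have about $N^h$ elements below $N$ when $h>0$. Conjectures of this kind appear in \cite{Po,BY,BC}. In Question \ref{graham} we have $h\approx0.026$, and in Question \ref{by} we have $h\approx0.131$.

The upper bound $N^{\max(h,0)+\epsilon}$ comes from the solution of Furstenberg's slicing problem \cite{Sh,Wu} and its extensions \cite{BY,CS}. The existence results in the literature need considerably more than $h>0$. Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS} treat two bases under a thickness condition. Yu \cite{Yu} and Yavicoli and Yu \cite{YY} treat large bases with few missing digits. Croot, Mousavi and Schmidt \cite{CMS} and Bloom and Croot \cite{BC} treat large bases and allow a small proportion of exceptional digits.

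We work under the condition $h>0$ alone and allow no exceptional digits. The price is a dilation. For $\theta\in(0,\infty)^d$ let
\[
S_\theta(N)=\#\{n\in A_0:\ n<N,\ \lfloor\theta_in\rfloor\in A_i\text{ for }i=1,\dots,d\}.
\]
As in \cite{BY}, the bases are called \emph{strongly multiplicatively independent} if the numbers $\log g_0/\log g_i$, $0\leq i\leq d$, are linearly independent over $\mathbb{Q}$.

\begin{thm}\label{MAIN}
If $h<0$, then $S_\theta$ is bounded for Lebesgue almost every $\theta$. If $h>0$, there are $c>0$ and an integrable function $F\geq0$ on $\R^d/\Z^d$, with $\int F>0$, such that for almost every $\theta$
\begin{equation}\label{asym}
S_\theta(N)=\Big(\prod_{i=1}^d\theta_i^{s_i-1}\Big)\,F\Big(\frac{\log\theta_1N}{\log g_1},\dots,\frac{\log\theta_dN}{\log g_d}\Big)N^h+O_\theta(N^{h-c})
\end{equation}
as $N\to\infty$ through the powers of $g_0$. If in addition the bases are strongly multiplicatively independent, then $F>0$ almost everywhere, and for almost every $\theta$ we have $S_\theta(N)=N^{h+o(1)}$ as $N\to\infty$ through all integers.
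\end{thm}

For two bases strong independence is automatic. The case $g=4$ below is the dilated form of Question \ref{by}, and the case $g=5$ is the dilated form of a challenge posed in \cite{BC}.

\begin{cor}
Let $g\in\{4,5\}$. For almost every $\theta>0$, the number of $n<N$ such that $n$ in base $g$ and $\lfloor\theta n\rfloor$ in base $3$ have only the digits $0,1$ is $N^{\log2/\log3+\log2/\log g-1+o(1)}$.
\end{cor}

For the bases $3,5,7$, Theorem \ref{MAIN} and Poincar\'e recurrence give the following. Write $B(n)=\binom{2n}{n}$.

\begin{cor}
For a set of $(\alpha,\beta)$ of positive measure, there are infinitely many $n$ with
\[
3\nmid B(n),\qquad 5\nmid B(\lfloor\alpha n\rfloor),\qquad 7\nmid B(\lfloor\beta n\rfloor).
\]
If $3,5,7$ are strongly multiplicatively independent, then for almost every $(\alpha,\beta)$ the number of such $n<N$ is $N^{h+o(1)}$, with Pomerance's exponent $h=0.0259\ldots$.
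\end{cor}

Strong independence of distinct primes follows from Schanuel's conjecture \cite{BY}, a proof of which has recently been announced by OpenAI (see \cite[Remark 1]{La}). None of our proofs uses it.

Very little randomness in $\theta$ is needed. To control all $\asymp\log N$ digits it is enough to choose $O(\log\log N)$ digits of $\theta$.

\begin{thm}\label{RAT}
Let $h>0$. There are $C,c>0$ with the following property. If $N$ is a sufficiently large power of $g_0$ and $q\geq(\log N)^C$ is an integer, then at least $cq^d$ integer vectors $\mathbf a\in\prod_{i=1}^d[q,g_iq)$ satisfy $S_{\mathbf a/q}(N)\geq cN^h$.
\end{thm}

Both theorems come from a result about Cantor sets. Let $K_i\subset[0,1]$ be the set of sums $\sum_{k\geq1}\epsilon_kg_i^{-k}$ with $\epsilon_k\in D_i$. Let $\mu$ be the measure on $K_0\times\dots\times K_d$ under which all digits are independent and uniform, and put
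\[
\pi_\theta(x_0,\dots,x_d)=(x_1-\theta_1x_0,\dots,x_d-\theta_dx_0).
\]

\begin{thm}\label{CANTOR}
Let $h>0$. For almost every $\theta$, the measure $\pi_\theta\mu$ has a H\"older continuous density $f_\theta$. Moreover, for \emph{every} $z$ in the non-empty open set $\{f_\theta>0\}$,
\[
\dim_{\mathrm H}\{x\in K_0:\ \theta_ix+z_i\in K_i\text{ for }i=1,\dots,d\}=h.
\]
\end{thm}

The classical projection theorem gives an $L^2$ density for almost every $\theta$, and for $d=1$ higher integrability is known \cite{SS,Sh}. Such results concern almost every translation $z$. They cannot be used to count integers, because the counting problem concerns the single translation $z=0$. This is why continuity is needed.

For $d=1$, Theorem \ref{CANTOR} shows that $K_1-\theta K_0$ contains an interval for almost every $\theta$. This is the analogue for missing-digit sets of the theorem of Moreira and Yoccoz \cite{MY} on generic non-linear Cantor sets. A null set of $\theta$ must be excluded in Theorem \ref{CANTOR}, since $\pi_\theta\mu$ can be singular \cite{NPS}. For recent results on the regularity of projections and convolutions under other hypotheses, see \cite{ARW,KK}.

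Here is the idea of the proof. An $L^2$ estimate shows that a block of digits behaves as predicted unless the preceding digits have moved the translation into an exponentially small bad set. We show that for typical $\theta$, \emph{whatever} the initial translation, almost all admissible choices of the preceding digits avoid this set (Proposition \ref{spread}). The key observation is that two distant points on a line determine fine digits of its slope. Since these digits are random, we obtain an entropy inequality (Lemma \ref{fresh}). At an extremal scale this inequality forces additive structure, which leads to a contradiction.

Several ingredients are borrowed. The treatment of repeated sums in Lemma \ref{sums} is Hochman's \cite{Ho}, adapted to summands which are only nearly independent. The use of conditionally independent trials comes from Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Ta}. The multi-scale analysis of a family of tubes is in the spirit of Orponen and Shmerkin \cite{OS}.

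\section{Preliminaries}

We assume $h>0$ from now on, except in the first paragraph of Section \ref{pfmain}. We fix a compact box $\Theta\subset(0,\infty)^d$. Implied constants may depend on $\Theta$, the bases and the digit sets.

\subsection{Digits and depths}
The digit of $x_i$ with place value $g_i^{-k}$ has \emph{depth} $k\log g_i$. For an interval $I$, a \emph{string on $I$} is a choice of admissible digits, in all $d+1$ coordinates, at the depths in $I$. We identify it with the point of $\R^{d+1}$ having these digits and no other non-zero ones. There are $\asymp e^{(d+h)|I|}$ strings on $I$, and strings on $(a,b]$ have size $O(e^{-a})$. We write $\rho^\theta_I$ for the image under $\pi_\theta$ of the uniform measure on the strings on $I$. Thus $\pi_\theta\mu=\rho^\theta_{(0,\infty)}$.

\subsection{Intersections of invariant sets}
We use the following case of the slicing theorem of Corso and Shmerkin \cite{CS}. For $d=1$ it is due to Shmerkin \cite{Sh} and Wu \cite{Wu}.

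\begin{thm}\label{slice}
For all $\theta\in(0,\infty)^d$ and $z\in\R^d$, the set $(K_0\times\dots\times K_d)\cap\pi_\theta^{-1}(z)$ has upper box dimension at most $h$.
\end{thm}

We need a version for tubes. It follows by an argument which goes back to Furstenberg \cite{Fu}.

\begin{lma}\label{tube}
As $y\to\infty$, uniformly in $a\geq0$, $\theta\in\Theta$ and $z\in\R^d$, at most $e^{hy+o(y)}$ strings $x$ on $(a,a+y]$ satisfy $|\pi_\theta x-z|\leq e^{-a-y}$. Equivalently,
\[
\rho^\theta_{(a,a+y]}\big(B(z,e^{-a-y})\big)\leq e^{-dy+o(y)}.
\]
\end{lma}

\begin{proof}
Suppose that for some $\gamma>0$ and arbitrarily large $y$ there is a tube containing $e^{(h+2\gamma)y}$ strings. Give these strings the uniform measure, and fix $k$.

We claim that, for large $y$, there is a prefix on some $(a,a+t]$, with $t\leq y-k$, all of whose extensions to $(a,a+t+j]$ have conditional mass at most $e^{-(h+\gamma)j}$, for $j=1,\dots,k$. Otherwise we may pass repeatedly to a heavier extension, and reach a prefix of length more than $y-k$ and mass at least $e^{-(h+\gamma)y}$. Such a prefix has only $O_k(1)$ completions, which is a contradiction.

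Condition on the prefix, delete it, and rescale the $i$th coordinate by the corresponding power of $g_i$. The new slopes stay in a fixed compact subset of $(0,\infty)^d$. Let $k\to\infty$ and take a weak limit. We obtain a probability measure on a slice as in Theorem \ref{slice} which gives mass $O(r^{h+\gamma})$ to each ball of radius $r$. This contradicts that theorem.
\end{proof}

\subsection{Entropy}
We write $H$ for Shannon entropy. If $V$ is determined by $W$ up to $m$ possibilities, then $H(V\mid W)\leq\log m$. In Section \ref{sec:spread} we consider random variables depending on a parameter $n$, which tends to infinity along a sequence. We fix a non-principal ultrafilter on this sequence and put
\[
\Hn(V\mid W)=\lim\frac1nH(V\mid W).
\]
The chain rule and the usual inequalities hold for $\Hn$. Variables which determine each other up to boundedly many possibilities may be interchanged in $\Hn$.

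\section{Avoiding small sets of translations}\label{sec:spread}

\begin{prop}\label{spread}
For all $\epsilon,C_0>0$ there are $\Lambda\geq1$ and $\delta>0$ such that the following holds for all large $n$ and all $a\geq\Lambda n$. For $\theta\in\Theta$, let $E_\theta\subset B(0,C_0e^{-a})$ be a union of at most $e^{(d-\epsilon)n}$ cubes of side $e^{-a-n}$. Suppose that $E_\theta$ depends only on the grid cube of side $e^{-n}$ containing $\theta$. Then, outside a set of $\theta$ of measure at most $e^{-\delta n}$,
\[
\sup_{z\in\R^d}\ \rho^\theta_{(a-\Lambda n,a]}(z+E_\theta)\leq e^{-d\Lambda n-\delta n}.
\]
\end{prop}

The proof occupies the whole section.

\subsection{The limiting model}
Suppose that the proposition is false. Then there are counterexamples with $\Lambda\to\infty$, $\delta\to0$, and $n$ as large as we wish in terms of $\Lambda$. We take $n$ so large that the error term in Lemma \ref{tube} is $o(n)$ for all $y\leq\Lambda n$.

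Let $\theta$ be uniformly distributed on the set where the inequality fails, and choose a witness $z(\theta)$ measurably. Given $\theta$, let $X$ be uniform among the strings on $(a-\Lambda n,a]$ with $\pi_\theta X\in z(\theta)+E_\theta$. Then $\theta$ has density at most $e^{\delta n}$, and
\begin{equation}\label{total}
H(X\mid\theta)\geq h\Lambda n-o(n).
\end{equation}

Multiply $X$, $z(\theta)$ and $E_\theta$ by $e^{a+n}$. The place values of the digits now run from $e^n$ to $e^{(\Lambda+1)n}$. For $\ell\geq1$ let $X_\ell$ be the part of $X$ made of the digits with place value at least $e^{\ell n}$, and put
\[
Z_\ell=\pi_\theta X_\ell-z(\theta).
\]
Then $Z_1\in E_\theta$ and $|Z_\ell|\ll e^{\ell n}$. We write $Z_\ell[w]$ for the grid cube of side $e^{wn}$ containing $Z_\ell$, and $\theta\langle r\rangle$ for the grid cube of side $e^{-rn}$ containing $\theta$. For all $r>0$,
\begin{equation}\label{E1}
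\Hn(\theta\langle r\rangle)=dr.
\end{equation}

Let $k>0$ and $P=X_\ell-X_{\ell+k}$, so that $Z_\ell=Z_{\ell+k}+\pi_\theta P$. The pair $(\theta\langle k\rangle,Z_{\ell+k}[\ell])$ confines $P$ to a tube of width $O(e^{\ell n})$. By Lemma \ref{tube}, this leaves $e^{hkn+o(n)}$ possibilities for $P$. Similar bounds hold for the digits above and below those of $P$. By \eqref{total} and the chain rule, all these bounds are attained. Hence
\begin{equation}\label{E2}
\Hn(P\mid\theta,X_{\ell+k})=\Hn(P\mid\theta\langle k\rangle,Z_{\ell+k}[\ell])=hk.
\end{equation}

For $\ell\geq1$ and real $w<\ell$ define
\[
G(w,\ell)=\Hn\big(Z_\ell[w]\ \big|\ \theta\langle\ell-w\rangle\big),\qquad \sigma=\inf_{w,\ell}\frac{G(w,\ell)}{\ell-w}.
\]
The assumptions on $E_\theta$ give $G(0,1)\leq d-\epsilon$, and so
\begin{equation}\label{sigma}
0\leq\sigma\leq d-\epsilon.
\end{equation}

\subsection{Two points determine the slope}

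\begin{lma}\label{fresh}
If $0<k\leq\ell-w$, then
\[
G(w,\ell+k)-G(w,\ell)\leq\Hn\big(Z_\ell[w]\ \big|\ Z_\ell[w+k],\ \theta\langle\ell-w\rangle\big).
\]
\end{lma}

\begin{proof}
Put $r=\ell-w$, and denote the right side by $\Phi$. Let $X'$ be a copy of $X$ which is conditionally independent of $X$ given $(\theta,X_{\ell+k})$. Let $P=X_\ell-X_{\ell+k}$, and define $P'$ and $Z'_\ell$ from $X'$ in the same way. Then
\begin{equation}\label{two}
Z'_\ell-Z_\ell=\pi_\theta(P'-P).
\end{equation}

We first check that $P$ and $P'$ are far apart. Fix $0<\eta<k$ and condition on $(\theta,X_{\ell+k})$. By Lemma \ref{tube}, $P$ has at most $e^{hkn+o(n)}$ values, and at most $e^{h(k-\eta)n+o(n)}$ of them lie in any ball of radius $e^{(\ell+k-\eta)n}$. If such a ball has probability $p$, the entropy of $P$ is at most $(hk-h\eta p)n+o(n)$. By \eqref{E2}, the largest such $p$ tends to zero in mean. Also $|\pi_\theta(P'-P)|\ll e^{\ell n}$. Therefore, with probability tending to one, the zeroth coordinate of $P'-P$ has size $\gg e^{(\ell+k-\eta)n}$.

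We now estimate the entropy of $Y=(\theta\langle r+k\rangle,Z_{\ell+k}[w],P,P')$ in two ways. By \eqref{E1} and \eqref{E2},
\begin{equation}\label{low}
\Hn(Y)\geq d(r+k)+G(w,\ell+k)+2hk.
\end{equation}
For an upper bound, reveal the following in turn.
\begin{enumerate}
\item The pair $(\theta\langle r\rangle,Z_\ell[w])$. This costs $dr+G(w,\ell)$.
\item The string $P$. This costs at most $(d+h)k$. Since $k\leq r$, we now know $\theta\langle k\rangle$ and $Z_{\ell+k}[\ell]$.
\item The string $P'$. By \eqref{E2} this costs at most $hk$. Since $|P'-P|\ll e^{(\ell+k)n}$, equation \eqref{two} now gives $Z'_\ell[w+k]$.
\item The cube $Z'_\ell[w]$. This costs at most $\Phi$, because $(\theta,Z'_\ell)$ and $(\theta,Z_\ell)$ have the same law.
\end{enumerate}
At this point we know $P'-P$, and we know the left side of \eqref{two} to within $O(e^{wn})$. Outside an event of probability $o(1)$, this determines $\theta\langle r+k-\eta\rangle$. Thus $\theta\langle r+k\rangle$ costs at most a further $d\eta$. Together with $Z_\ell[w]$ and $P$, it determines $Z_{\ell+k}[w]$. Letting $\eta\to0$, we get
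\[
\Hn(Y)\leq dr+G(w,\ell)+(d+2h)k+\Phi.
\]
Comparison with \eqref{low} proves the lemma.
\end{proof}

\subsection{Sums of nearly independent strings}

\begin{lma}\label{sums}
For every $\gamma>0$ there are an odd integer $L$ and $\eta_0>0$ with the following property. Fix $\ell\geq1$ and $r>0$. Let $P_1,\dots,P_L$ be random strings with place values in $[e^{\ell n},e^{(\ell+r)n})$. Suppose that a random variable $\cD$ determines a point $\bar\theta\in\Theta$ and a ball of radius $O(e^{\ell n})$ containing every $\pi_{\bar\theta}P_i$, and that
\[
\Hn(P_1,\dots,P_L\mid\cD)\geq(Lh-\eta_0)r.
\]
Then the zeroth coordinate $\Sigma$ of $P_1-P_2+\dots+P_L$ satisfies $\Hn(\Sigma\mid\cD)\geq(1-O(\gamma))r$.
\end{lma}

\begin{proof}
We choose large integers $M$, $u$, $L$ and then a small $\eta_0\leq\gamma$, in this order. Everything is conditioned on $\cD$. For an integer $t$ in $[\ell n,(\ell+r)n]$, let $P_i^t$ be the part of $P_i$ with place values at least $e^t$. Let $Y_{i,t}$ be the zeroth coordinate of $e^{-t}(P_i-P_i^t)$, which is bounded. We say that something holds \emph{usually} if it has probability $1-O(\gamma)$ when $t$ is also chosen uniformly at random. We may ignore boundedly many $t$ near the ends of the range.

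By Lemma \ref{tube}, $\Hn(P_i\mid\cD)\leq hr$ for each $i$. Hence
\begin{equation}\label{near}
\Hn(P_i\mid\cD)\geq(h-\eta_0)r,\qquad \sum_i\Hn(P_i\mid\cD)-\Hn(P_1,\dots,P_L\mid\cD)\leq\eta_0r.
\end{equation}

\emph{Variance.} Take $M\geq1/\gamma$ so large that, by Lemma \ref{tube}, each value of $P_i^t$ allows at most $e^{(h+\gamma)M}$ values of $P_i^{t-M}$. By the first part of \eqref{near}, the entropy of the law of $P_i^{t-M}$ given $P_i^t$ has mean at least $(h-\gamma)M-o(1)$. So it is usually at least $hM/2$. In that case the variance of $Y_{i,t}$ given $P_i^t$ is at least $e^{-3M}$. Indeed, otherwise $Y_{i,t}$ lies with probability at least $1-e^{-M}$ in an interval of length $2e^{-M}$. Inside the tube this determines $P_i^{t-M}$ up to $O(1)$ possibilities, and so the entropy would be $O(1)$. By Markov's inequality, usually at least half of the indices $i$ have this variance bound.

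\emph{Independence.} Put $M'=\lceil\log L\rceil$. Consider the joint law of $(P_i^{t-M'})_i$ given $(P_i^t)_i$, and its Kullback--Leibler divergence from the product of the laws of $P_i^{t-M'}$ given $P_i^t$. Its expectation is
\[
\sum_iH(P_i^{t-M'}\mid P_i^t)-H\big((P_i^{t-M'})_i\ \big|\ (P_i^t)_i\big).
\]
This telescopes along progressions of difference $M'$. By the second part of \eqref{near}, its average over $t$ is at most $\eta_0M'+o(1)$. If $\eta_0$ is small, Pinsker's inequality shows that the two laws are usually within $\gamma$ in total variation.

\emph{Summation.} Condition on a value of $(P_i^t)_i$ for which both conclusions hold. First let the $Y_{i,t}$ be independent, each with its law given $P_i^t$. By the Berry--Esseen theorem, the distribution function of their alternating sum is within $O_M(L^{-1/2})$ of that of a Gaussian with standard deviation $\asymp_M\sqrt L$. This remains true if the sum is perturbed by any random amount of size $O(1)$. The digits with place value below $e^{t-M'}$ contribute only such an amount.

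Take $u$ large in terms of $M$ and $\gamma$, and then $L$ large. The central intervals of length $e^{u+M}$ then carry mass at least $1-\gamma$, and inside each of them all subintervals of length $e^u$ have comparable mass. So the entropy of the sum at scale $e^u$, given its position at scale $e^{u+M}$, is at least $(1-\gamma)M-O(1)$. Passing to the true joint law costs $O(\gamma M+1)$.

Let $\Sigma_s$ be the grid interval of length $e^s$ containing $\Sigma$. Conditioning does not increase entropy, so the average over $t$ of $H(\Sigma_{t+u}\mid\Sigma_{t+u+M})$ is at least $(1-O(\gamma))M$. This conditional entropy equals $H(\Sigma_{t+u})-H(\Sigma_{t+u+M})+O(1)$. Summing over $t$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{spread}}
Let $\gamma$ be small in terms of $\epsilon$, and take $L,\eta_0$ from Lemma \ref{sums}. Put $\eta=\min(\gamma,\eta_0/3L)$. Choose $w,\ell$ such that, with $r=\ell-w$,
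\begin{equation}\label{ext}
G(w,\ell)\leq(\sigma+\eta)r.
\end{equation}
Put $\kappa=r/2d$. We shall obtain incompatible bounds for $\Hn(Z_\ell[\ell-\kappa]\mid\theta\langle r\rangle)$.

\emph{The upper bound.} Lemma \ref{fresh} with $k=r-\kappa$, and the definition of $\sigma$, give
\[
\Hn\big(Z_\ell[w]\ \big|\ Z_\ell[\ell-\kappa],\theta\langle r\rangle\big)\geq\sigma(2r-\kappa)-(\sigma+\eta)r.
\]
Subtracting this from \eqref{ext}, we get
\begin{equation}\label{upper}
\Hn\big(Z_\ell[\ell-\kappa]\ \big|\ \theta\langle r\rangle\big)\leq\sigma\kappa+2\eta r.
\end{equation}

\emph{A sum with no growth in entropy.} Lemma \ref{fresh} with $k=r$ gives
\[
G(w,\ell+r)\leq2G(w,\ell)\leq2(\sigma+\eta)r.
\]
Put $\cC=(\theta\langle2r\rangle,Z_{\ell+r}[\ell])$. Applying Lemma \ref{fresh} at $(w,\ell+r)$, again with $k=r$, we find
\[
\Hn(Z_{\ell+r}[w]\mid\cC)\geq G(w,\ell+2r)-G(w,\ell+r)\geq(\sigma-2\eta)r.
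\]
Let $P=X_\ell-X_{\ell+r}$, and let $\bar\theta\in\Theta$ be a fixed point of the cube $\theta\langle2r\rangle$. Let $V$ and $p(P)$ be the roundings of $Z_{\ell+r}$ and $\pi_{\bar\theta}P$ to the lattice $e^{wn}\Z^d$. Put $W=V+p(P)$, so that $W=Z_\ell+O(e^{wn})$. By the last display, \eqref{ext} and \eqref{E2},
\[
\Hn(V\mid\cC)\geq(\sigma-2\eta)r,\qquad\Hn(W\mid\cC)\leq(\sigma+\eta)r,\qquad\Hn(P\mid V,\cC)=hr.
\]
Given $\cC$, the pairs $(V,P)$ and $(W,P)$ determine each other. Therefore
\[
\Hn(P\mid W,\cC)\geq(h-3\eta)r.
\]

\emph{A random walk.} Given $\cC$, define a Markov chain starting from $V_0=V$. For odd $i$, sample $P_i$ from the law of $P$ given $V=V_{i-1}$, and put $V_i=V_{i-1}+p(P_i)$. For even $i$, sample $P_i$ from the law of $P$ given $W=V_{i-1}$, and put $V_i=V_{i-1}-p(P_i)$. Given $\cC$, each $P_i$ has the law of $P$, and $V_L$ has the law of $W$. With $\cD=(\cC,V_0)$, the chain rule gives
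\[
\Hn(P_1,\dots,P_L\mid\cD)\geq L(h-3\eta)r.
\]
So Lemma \ref{sums} applies, and $\Hn(\Sigma\mid\cD)\geq(1-O(\gamma))r$.

\emph{The lower bound.} Let $Q_i\asymp e^{\ell n}$ be the smallest place value in the $i$th coordinate of $P$. Then $\Sigma=jQ_0$ for an integer $j\ll Le^{rn}$. We have
\[
V_L=V_0+\pi_{\bar\theta}(P_1-P_2+\dots+P_L)+O(Le^{wn}).
\]
Reduce the $i$th coordinate modulo $Q_i$. This shows that $\cD$ and $V_L[\ell-\kappa]$ determine $j\alpha$ modulo $\Z^d$ to within $O(e^{-\kappa n})$, where $\alpha_i=\bar\theta_iQ_0/Q_i$.

Outside a set of $\theta$ of measure $O(e^{(d\kappa-r)n})=O(e^{-rn/2})$, we have
\[
\|\mathbf k\cdot\alpha\|_{\R/\Z}\geq e^{-rn}\qquad\text{for all }\mathbf k\in\Z^d\text{ with }0<|\mathbf k|\leq e^{\kappa n}.
\]
Since $\theta$ has density $e^{o(n)}$, this holds with probability tending to one. When it holds, a cube of side $e^{-\kappa n}$ in $\R^d/\Z^d$ contains $j\alpha$ for only $O(e^{(r-d\kappa)n})$ out of any $e^{rn}$ consecutive integers $j$. To see this, majorise the cube by a trigonometric polynomial of degree at most $e^{\kappa n}$, and the range of $j$ by a function with spectrum in $(-e^{-rn},e^{-rn})$. Only the zero frequency contributes. It follows that
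\[
\Hn(\Sigma\mid\cD)\leq\Hn(V_L[\ell-\kappa]\mid\cD)+r-d\kappa.
\]
As $(\cC,V_L)$ has the law of $(\cC,W)$, we conclude that
\[
\Hn\big(Z_\ell[\ell-\kappa]\ \big|\ \theta\langle r\rangle\big)\geq d\kappa-O(\gamma r).
\]
Together with \eqref{upper}, this gives $d-\sigma=O(\gamma)$. For small $\gamma$ this contradicts \eqref{sigma}. \hfill$\square$

\section{Intersections of Cantor sets}

Fix a smooth probability density $\psi$ on $\R^d$ which is supported in $B(0,1)$ and bounded below on $B(0,1/2)$. For integers $k$ put $\psi_k(x)=e^{dk}\psi(e^kx)$ and $\Delta_k=\psi_{k+1}-\psi_k$. Lemma \ref{tube} gives, uniformly in $\theta\in\Theta$,
\begin{equation}\label{crude}
\|\psi_j*\rho^\theta_{(b,T]}\|_\infty\ll e^{db+o(j-b)}\qquad(b\leq j\leq T).
\end{equation}
From now on we allow the digits in $\rho^\theta_{(b,T]}$ to stop at a different depth $T+O(1)$ in each coordinate. We also allow $T=\infty$.

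The next proposition is a pointwise estimate at a single scale. It remains valid a little beyond the last digit, which will allow us to count integers.

\begin{prop}\label{scale}
There are $\Lambda_1,c_1>0$ such that the following holds for all large $n$. Let $b\geq0$ and $b+\Lambda_1n\leq k\leq T+c_1n$, and write $\rho^\theta=\rho^\theta_{(b,T]}$. Then
\[
\|\Delta_k*\rho^\theta\|_\infty\leq e^{-c_1n}\max_{b\leq j\leq k}\|\psi_j*\rho^\theta\|_\infty
\]
for all $\theta\in\Theta$ outside a set of measure at most $e^{-c_1n}$. This set may be taken to be a union of grid cubes of side $e^{-\Lambda_1n}$, intersected with $\Theta$.
\end{prop}

\subsection{Proof of Proposition \ref{scale}}
Take $\Lambda,\delta$ from Proposition \ref{spread} with $\epsilon=h/8$. Let $c_1$ be small in terms of $d$, $h$ and $\delta$, and put $\Lambda_1=2(d+1)\Lambda+3$. Set
\[
a=\min(k,T)-n,\qquad a'=a-2\Lambda n,\qquad v=\max(k-T,0)\leq c_1n,
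\]
so that $k=a+n+v$ and $a'\geq b$. The function $g_\theta=\Delta_k*\rho^\theta_{(a,T]}$ is supported in a ball of radius $O(e^{-a})$ about $0$. By Lemma \ref{tube},
\begin{equation}\label{sup}
\|g_\theta\|_\infty\leq e^{da+dv+o(n)},\qquad\|\nabla g_\theta\|_\infty\leq e^{k+da+dv+o(n)}.
\end{equation}

We begin with the usual $L^2$ average over projections, as in \cite{Fa}. Let $\nu$ be the uniform measure on the strings on $(a,T]$. The Fourier transform of $\rho^\theta_{(a,T]}$ at $t\in\R^d$ is $\widehat\nu(-\theta\cdot t,t)$. For fixed $t$, the image of Lebesgue measure on $\Theta$ under $\theta\mapsto\theta\cdot t$ has density $O(1/|t|)$. Hence, for $R\geq e^a$,
\begin{align*}
\int_\Theta\int_{R\leq|t|\leq2R}|\widehat\nu(-\theta\cdot t,t)|^2\,dt\,d\theta
&\ll R^{-1}\int_{|\xi|\ll R}|\widehat\nu(\xi)|^2\,d\xi\\
&\ll R^d\sup_x\nu(B(x,1/R))\ll R^d\min(Re^{-a},e^n)^{-d-h}.
\end{align*}
Also $|\widehat{\Delta_k}(t)|^2\ll\min(|e^{-k}t|^2,|e^{-k}t|^{-d-2})$. Summing over dyadic $R$, and estimating the range $|t|\leq e^a$ trivially, we obtain
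\[
\int_\Theta\|g_\theta\|_2^2\,d\theta\ll e^{da-hn+dv}.
\]
Call a grid cube of side $e^{-2n}$ \emph{good} if it contains some $\theta_*\in\Theta$ with $\|g_{\theta_*}\|_2^2\leq e^{da-hn/2}$. The other cubes cover a part of $\Theta$ of measure $O(e^{-hn/4})$.

Put $\lambda=e^{da-hn/8}$. For $\theta$ in a good cube, let $E_\theta$ be the union of the grid cubes of side $e^{-a-2n}$ which meet $\{|g_{\theta_*}|>2\lambda\}$. For other $\theta$ let $E_\theta$ be empty. Moving $x$ by $O(e^{-a-2n})$ changes $g_\theta(x)$ by $o(\lambda)$, by \eqref{sup}. Moving $\theta$ by $O(e^{-2n})$ moves the projection of each string by $O(e^{-a-2n})$, so the same estimate applies. Thus $|g_{\theta_*}|>\lambda$ on $E_\theta$, and $|g_\theta|\leq3\lambda$ off $E_\theta$. By Chebyshev's inequality, $E_\theta$ consists of at most $e^{2dn-hn/4}$ cubes.

We may therefore apply Proposition \ref{spread} to the sets $-E_\theta$, with $2n$ in place of $n$. Use it together with \eqref{sup} on $E_\theta$, and use Lemma \ref{tube} on the rest of the support of $g_\theta$. Outside a set of $\theta$ of measure at most $e^{-c_1n}$, this gives
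\begin{equation}\label{local}
\|\rho^\theta_{(a',a]}*g_\theta\|_\infty\leq e^{da'+o(n)}\big(e^{dv-2\delta n}+e^{-hn/8}\big)\leq e^{da'-2c_1n}.
\end{equation}
Moving $\theta$ by $O(e^{-\Lambda_1n})$ moves the projection of a string on $(a',T]$ by $O(e^{-a'-\Lambda_1n})$. By the gradient bound and the choice of $\Lambda_1$, this changes the left side of \eqref{local} by at most $e^{da'-n}$. So \eqref{local} holds, up to a factor $2$, throughout any grid cube of side $e^{-\Lambda_1n}$ in which it holds at one point.

Finally, $\Delta_k*\rho^\theta$ is the convolution of $\rho^\theta_{(b,a']}$ with the function in \eqref{local}. That function is supported in a ball of radius $O(e^{-a'})$. The measure $\rho^\theta_{(b,a']}$ gives any such ball mass $O(e^{-da'}\|\psi_{\lceil a'\rceil}*\rho^\theta\|_\infty)$. This proves the proposition. \hfill$\square$

\subsection{Proof of Theorem \ref{CANTOR}}
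Apply Proposition \ref{scale} with $b=0$, $T=\infty$ and $n=\lfloor k/\Lambda_1\rfloor$, and use \eqref{crude}. For some $c_2>0$ and all large $k$ we obtain
\begin{equation}\label{decay}
\|\Delta_k*\pi_\theta\mu\|_\infty\leq e^{-c_2k}\quad\text{outside a set of $\theta\in\Theta$ of measure at most }e^{-c_2k}.
\end{equation}
By the Borel--Cantelli lemma, for almost every $\theta$ the functions $\psi_k*\pi_\theta\mu$ converge uniformly to a density $f_\theta$, with error $O_\theta(e^{-c_2k})$. Their gradients are $O_\theta(e^k)$, so $f_\theta$ is H\"older continuous.

Next apply Proposition \ref{scale} to all integers $b\geq1$ and $k\geq b+\sqrt b$, with $n=\lfloor(k-b)/\Lambda_1\rfloor$. The exceptional measures are summable over $(b,k)$. So, for almost every $\theta$, the density of $\rho^\theta_{(b,\infty)}$ is at most $e^{db+o(b)}$ as $b\to\infty$.

Fix such a $\theta$, and a point $z$ with $f_\theta(z)>0$. Restrict $\mu$ to $\pi_\theta^{-1}B(z,r)$ and normalise. For all small $r$, the resulting measure gives each cylinder of depth $b$ mass at most
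\[
\frac{2}{f_\theta(z)}\,e^{-(d+h)b}\,e^{db+o(b)}=e^{-hb+o(b)}.
\]
Any weak limit as $r\to0$ is supported on the slice over $z$. By the mass distribution principle, this slice has dimension at least $h$. The opposite inequality is Theorem \ref{slice}. Since $\Theta$ was arbitrary, the theorem follows. \hfill$\square$

\section{Integers with restricted digits}

In this section we apply the preceding results with $\Theta=\prod_{i=1}^d[1/g_i,1]$. The dilation $\theta$ ranges over a fixed compact subset of $(0,\infty)^d$.

Let $N=g_0^{m_0}$ and $T=\log N$. For $i\geq1$ define the integer $m_i$ and the slope $\phi_i$ by
\[
\phi_i=\theta_iN/g_i^{m_i}\in(1/g_i,1].
\]
For each $N$, the map $\theta\mapsto\phi$ is piecewise linear. It has boundedly many pieces and bounded distortion.

Let $\rho^\phi_T$ be the projection under $\pi_\phi$ of the uniform measure on the strings with $m_i$ digits in the $i$th coordinate. These digits stop at depth $T+O(1)$. For integers $y_i$, put $x_i=y_i/g_i^{m_i}$. Then $y_i=\lfloor\theta_iy_0\rfloor$ if and only if $x_i-\phi_ix_0\in(-g_i^{-m_i},0]$. With $R=\prod_{i=1}^d(-g_i^{-m_i},0]$, we therefore have the exact formula
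\begin{equation}\label{count}
S_\theta(N)=\rho^\phi_T(R)\prod_{i=0}^dg_i^{m_is_i}=N^h\,\frac{\rho_T^\phi(R)}{\operatorname{vol}R}\,\prod_{i=1}^d\Big(\frac{\phi_i}{\theta_i}\Big)^{1-s_i}.
\end{equation}
Let $R^+$ and $R^-$ be the boxes obtained by moving each face of $R$ outwards and inwards by $e^{-k}$. Then
\begin{equation}\label{sandwich}
\int_{R^-}\psi_k*\rho^\phi_T\leq\rho^\phi_T(R)\leq\int_{R^+}\psi_k*\rho_T^\phi,\qquad\frac{\operatorname{vol}R^\pm}{\operatorname{vol}R}=1+O(e^{T-k})\quad(k\geq T).
\end{equation}

\begin{lma}\label{positive}
We have $0<\int_\Theta f_\phi(0)\,d\phi<\infty$.
\end{lma}

\begin{proof}
By \eqref{decay}, and by \eqref{crude} on the exceptional set, $\int_\Theta\|\Delta_k*\pi_\phi\mu\|_\infty\,d\phi$ decays exponentially in $k$. Hence $\psi_k*\pi_\phi\mu(0)\to f_\phi(0)$ in $L^1(\Theta)$. By Fubini's theorem and Fatou's lemma,
\[
\int_\Theta f_\phi(0)\,d\phi=\lim_k\int\!\!\int_\Theta\psi_k(-\pi_\phi x)\,d\phi\,d\mu(x)\geq\int_Ux_0^{-d}\,d\mu(x),
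\]
where $U=\{x:1/g_i<x_i/x_0<1\text{ for }i=1,\dots,d\}$. For $\mu$-almost every $x$, all coordinates are positive and no $x_i/x_0$ is a power of $g_i$. Such a point can be moved into $U$ by dividing each $x_i$ by a suitable power of $g_i$. There are countably many maps of this kind. Since $0\in D_i$, each of them sends sets of positive $\mu$-measure to sets of positive $\mu$-measure. Thus $\mu(U)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}\label{pfmain}
Suppose first that $h<0$. For a given $n$, the set of $\theta$ with $\lfloor\theta_in\rfloor\in A_i$ for all $i\geq1$ has measure $O(\prod_{i\geq1}n^{s_i-1})$. The sum of these measures over $n\in A_0\cap[2^j,2^{j+1})$ is $O(2^{jh})$. The Borel--Cantelli lemma gives the first assertion.

Now let $h>0$. Put $k_0=\lceil T/2\rceil$, $n=\lfloor T/2\Lambda_1\rfloor$ and $k_1=\lfloor T+c_1n\rfloor$. Exclude those $\phi$ for which Proposition \ref{scale} fails for $\rho^\phi_T$ at some $k\in[k_0,k_1]$. Exclude also those for which \eqref{decay} fails at some $k\geq k_0$. The corresponding set of $\theta$ has measure exponentially small in $T$. So almost every $\theta$ is excluded for only finitely many $N$.

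Suppose that $\phi$ is not excluded. By \eqref{crude} and induction on $k$, we have $\|\psi_k*\rho^\phi_T\|_\infty\leq e^{o(T)}$ for all $k\leq k_1$. Hence, for some $c>0$ and all $|z|\ll e^{-T}$,
\begin{align*}
\psi_{k_1}*\rho^\phi_T(z)&=\psi_{k_0}*\rho_T^\phi(z)+O(e^{-cT})\\
&=\psi_{k_0}*\pi_\phi\mu(0)+O(e^{-cT})=f_\phi(0)+O(e^{-cT}).
\end{align*}
The middle step holds because $z$ and the digits beyond depth $T$ are of size $O(e^{-T})$, while the gradient of $\psi_{k_0}*\rho^\phi_T$ is at most $e^{T/2+o(T)}$. In particular $f_\phi(0)\leq e^{o(T)}$. Now \eqref{count} and \eqref{sandwich} give \eqref{asym}, after decreasing $c$, with
\[
F\Big(\frac{\log\phi_1}{\log g_1},\dots,\frac{\log\phi_d}{\log g_d}\Big)=f_\phi(0)\prod_{i=1}^d\phi_i^{1-s_i}.
\]
By Lemma \ref{positive}, $F$ is integrable and $\int F>0$.

Replacing $N$ by $g_0N$ translates the argument $\omega$ of $F$ by $\tau=(\log g_0/\log g_i)_{i\geq1}$. Since $S_\theta$ is non-decreasing, \eqref{asym} and Poincar\'e recurrence show that $g_0^hF(\omega+\tau)\geq F(\omega)$ for almost every $\omega$. If the bases are strongly multiplicatively independent, then translation by $\tau$ is ergodic, and so $F>0$ almost everywhere.

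In that case, choose $c_3>0$ such that $\{F\geq c_3\}$ has positive measure. By the ergodic theorem, for almost every $\omega$ we have $F(\omega+m\tau)=o(m)$. Also, the $m$ with $F(\omega+m\tau)\geq c_3$ have a positive density, so the gaps between them are $o(m)$. Monotonicity now gives $S_\theta(N)=N^{h+o(1)}$ along all integers $N$. \hfill$\square$

\subsection{Proof of Theorem \ref{RAT}}
By Theorem \ref{CANTOR}, Lemma \ref{positive} and Egorov's theorem, there are $c_4>0$ and a set $\Theta_0\subset\Theta$ of positive measure such that, for $\phi\in\Theta_0$,
\[
\sup_j\|\psi_j*\pi_\phi\mu\|_\infty\leq1/c_4,\qquad\psi_k*\pi_\phi\mu(0)\geq c_4\quad\text{for all }k\geq1/c_4.
\]
This time we use short blocks. Put $n=\lceil2c_1^{-1}\log T\rceil$, $k_0=\lceil\Lambda_1n\rceil$ and $k_1=\lfloor T+c_1n\rfloor$. Subdivide the grid of side $e^{-\Lambda_1n}$ into cubes of side $\asymp e^{-(d+2)k_0}$. This side is at least $T^{-C_1}$ for a constant $C_1$.

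For $j\leq k_0$ the gradient of $\psi_j$ is $O(e^{(d+1)k_0})$. So, for every $\phi$ in a small cube meeting $\Theta_0$, and all $|z|\ll e^{-T}$,
\[
\max_{j\leq k_0}\|\psi_j*\rho_T^\phi\|_\infty\leq1/c_4+o(1),\qquad\psi_{k_0}*\rho^\phi_T(z)\geq c_4-o(1).
\]
Remove the cubes which are exceptional in Proposition \ref{scale} for some $k\in[k_0,k_1]$ and one of the boundedly many choices of $(m_i)$. Their total measure is $O(Te^{-c_1n})=O(1/T)$. On the remaining cubes, induction on $k$ gives $\|\Delta_k*\rho^\phi_T\|_\infty\ll T^{-2}$ throughout this range. Therefore $\psi_{k_1}*\rho^\phi_T\geq c_4/2$ on $R$. By \eqref{count} and \eqref{sandwich}, $S_\theta(N)\gg N^h$ whenever $\phi$ lies in one of these cubes.

The cubes have total measure $\gg1$. The map $\theta\mapsto\phi$ is a piecewise linear bijection from $\prod[1,g_i)$ to $\prod(1/g_i,1]$. Hence, if $q\geq T^{C_1+1}$, the preimage of the cubes contains $\gg q^d$ points of $q^{-1}\Z^d$. \hfill$\square$

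\section{Discussion, Conjectures and Open Problems}

\subsection{The undilated problem}
Questions \ref{graham} and \ref{by} remain open. The proof of Theorem \ref{RAT} shows what is missing. At each of the $\asymp\log N$ depths, the slope must avoid a set whose measure is a negative power of $\log N$. Varying $\theta$ lets us avoid all these sets at once. For a prescribed $\theta$ we have no way to rule out a few bad depths, and one bad depth could remove every solution.

The factor $F$ in \eqref{asym} does, however, suggest a precise form of Pomerance's prediction.

\begin{conj}
Let the bases be pairwise coprime, let each $D_i$ be an initial segment of digits, and let $h>0$. Then the sequence $g_0^{-mh}S_{(1,\dots,1)}(g_0^m)$ has a limiting distribution, equal to the distribution of $F$ under Haar measure.
\end{conj}

For strongly multiplicatively independent bases, the corresponding statement for almost every $\theta$ follows from Theorem \ref{MAIN} and the ergodic theorem.

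\subsection{Fewer parameters}
Lemma \ref{fresh} uses the full entropy \eqref{E1} of the slope. It gives too little when $\theta$ is confined to a curve.

\begin{ques}
For $d\geq2$, does Theorem \ref{MAIN} hold for $\theta=(1,\dots,1,t)$ and almost every $t$?
\end{ques}

For the bases $3,5,7$, a positive answer would give infinitely many $n$ with $\binom{2n}{n}$ coprime to $15$ and $B(\lfloor tn\rfloor)$ coprime to $7$, for a set of $t$ of positive measure.

\end{document}
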